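\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{An Elementary Derivation of the Toda and Painlev\'e Systems\\ for Matrix-Valued Orthogonal Polynomials of Laguerre Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a weight matrix of Laguerre type and multiply it by ${\rm e}^{-s/x}$. In [Cafasso M., de la Iglesia M.D., \textit{SIGMA} \textbf{14} (2018), 076] it was shown, through a Riemann--Hilbert problem, that two coefficients attached to the orthogonal polynomials of this weight solve closed non-commutative difference and differential systems of Painlev\'e~III type. Here we obtain both systems directly from the orthogonality relations. One integration by parts gives two identities; their differences in the degree give the first system, and their derivatives in~$s$ give the second.

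\medskip
\noindent\textit{Mathematics Subject Classification:} 42C05; 34M55; 33C47
\end{abstract}

\section{Introduction}

Non-linear equations for the recursion coefficients of semiclassical orthogonal polynomials appear already in the works of Shohat \cite{Shohat} and Freud \cite{Freud}. Their link with the Painlev\'e equations was developed in the nineties, notably by Fokas, Its and Kitaev \cite{FIK} and by Magnus \cite{Magnus}. For \emph{matrix-valued} orthogonal polynomials the equations become \emph{non-commutative}. They are often derived from the Riemann--Hilbert problem of \cite{CM,GIM}, as in \cite{BFM}. An approach based on mutually adjoint operators was developed in \cite{DER,DMR}, and non-commutative Painlev\'e~III equations were obtained as reductions of the Toda lattice in \cite{AK}.

This paper concerns the weight matrix $x^\alpha{\rm e}^{-x-s/x}x^Bx^{B^*}$, where $B$ is a constant matrix. In the scalar case, Chen and Its \cite{ChenIts} found difference and differential systems for two auxiliary quantities $a_n(s)$, $b_n(s)$, and reduced the differential one to the Painlev\'e~III equation. The matrix systems are the main results of Cafasso and de la Iglesia \cite[Theorems~4.3 and~4.5]{CdI}. Their proof, which is the only one we know of, passes from a $2N\times2N$ Riemann--Hilbert problem to a Lax triple and its compatibility conditions. It then needs a formal monodromy identity, whose scalar proof does not carry over and which is obtained from a further expansion at the origin. This leads to two systems in four matrix unknowns, and finally two of the unknowns are eliminated.

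Our goal is to give a short proof of these two theorems, with all computations written out. Let $h_n$ be the squared norm of the $n$th monic orthogonal polynomial, $\ell_n$ its subleading coefficient, and $\alpha_n$, $\beta_n$ the recursion coefficients. An integration by parts gives
\[
 \alpha_n-a_n-B=h_n(2n+\alpha+1+B^*)h_n^{-1},\qquad b_n-\beta_n=\ell_n+[B,\ell_n].
\]
The left-hand sides can be written in terms of the $a$'s and $b$'s. One can remove $h_n$ and $\ell_n$ from the right-hand sides either by comparing $n$ with $n-1$ or by differentiating in $s$. The four equations obtained in this way are the four equations of the two theorems. Thus no Riemann--Hilbert problem, Lax system or ladder operator is needed, and neither is the formal monodromy identity, which turns out to be a corollary.

The tools are classical. The integration by parts is the Laguerre--Freud method, and a matrix version of it for exponential weights underlies \cite{DER}. The expression of $\alpha_n$, $\beta_n$ through the $a$'s and $b$'s comes from the Christoffel transformation at the origin; see \cite[Chapter~I]{Chihara} and, for matrices, \cite{AAGMM,Li}. The idea of differentiating the orthogonality relations and the two identities above is taken from the scalar argument of \cite[Section~3]{ChenIts}. Most of our intermediate identities also occur in \cite{CdI}, as consequences of the Lax triple. Our contribution is their direct derivation and the observation that the two identities above suffice. No result of the cited works is used in the proofs.

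The paper is arranged in the following way. In Section~\ref{sec2} we introduce the polynomials and factorize their recursion coefficients. In Section~\ref{sec3} we prove the two identities and compute their differences and derivatives. In Section~\ref{sec4} we state and prove the main results, Theorems~\ref{discreteThm} and~\ref{continuousThm}, correcting two misprints of \cite{CdI} (see Remark~\ref{misprints}). Section~\ref{sec5}, which is not needed for the main results, recovers the formal monodromy identity and the systems in four unknowns.

\section{From the weight matrix to the recursion coefficients}\label{sec2}

Fix a real number $\alpha$ and a complex $N\times N$ matrix $B$, and let
\[
 W(s;x):=x^\alpha{\rm e}^{-x-s/x}x^Bx^{B^*},\qquad x>0,\qquad s>0,
\]
where $x^B={\rm e}^{B\log x}$. Throughout, a scalar stands for the corresponding multiple of the identity matrix~$I$, and $[X,Y]=XY-YX$. For matrix-valued Laurent polynomials $F$, $G$ put
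\[
 \ip FG:=\int_0^\infty F(x)W(s;x)G(x)^*\,{\rm d}x.
\]
Since $\|x^B\|\le\max(x,1/x)^{\|B\|}$, the weight and its derivatives decay faster than any power at $0$ and at~$\infty$, locally uniformly in $s$. So these integrals converge, can be differentiated under the integral sign, and can be integrated by parts without boundary terms. We have $\ip{xF}G=\ip F{xG}$, and $\ip{XF}{YG}=X\ip FG Y^*$ for constant matrices $X$, $Y$. If $F$ is a monic polynomial, then $\ip{x^kF}F$ is Hermitian positive definite for every integer $k$, because $W$ is positive definite and $\det F$ has finitely many zeros.

The Gram--Schmidt process therefore gives unique monic polynomials, smooth in $s$, with
\[
 P_n(x)=x^n+\ell_nx^{n-1}+\cdots,\qquad \ip{P_n}{P_m}=h_n\delta_{n,m},\qquad h_n>0,
\]
where $\ell_0=0$. Expanding $xP_n$ in this basis gives the usual recursion
\begin{equation}\label{rec}
 xP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1},\qquad \alpha_n=\ell_n-\ell_{n+1},\qquad \beta_n=h_nh_{n-1}^{-1},
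\end{equation}
with $P_{-1}=0$ and $\beta_0=0$. The unknowns of the two systems are
\begin{equation}\label{defab}
 a_n:=s\ip{x^{-1}P_n}{P_n}h_n^{-1},\qquad b_n:=s\ip{x^{-1}P_n}{P_{n-1}}h_{n-1}^{-1},\qquad b_0:=0.
\end{equation}
The matrix $a_n$ is invertible, being a product of two positive definite matrices, and we set
\begin{equation}\label{defcr}
 c_n:=a_n^{-1}b_n\quad(n\ge0),\qquad r_n:=(s-b_n)a_{n-1}^{-1}\quad(n\ge1).
\end{equation}

\begin{Proposition}\label{propfact}
The matrices $u_n:=P_n(0)$ are invertible, $r_n=-u_nu_{n-1}^{-1}$, and
\begin{equation}\label{fact}
 \alpha_n=r_{n+1}-c_n\quad(n\ge0),\qquad \beta_n=-c_nr_n\quad(n\ge1).
\end{equation}
\end{Proposition}

\begin{proof}
The polynomial $x^{-1}(P_n-u_n)$ has degree less than $n$, so it is orthogonal to $P_n$. Hence
\begin{equation}\label{an0}
 a_nh_n=s\ip{x^{-1}P_n}{I}u_n^*,
\end{equation}
and $u_n$ is invertible. For $n\ge1$ let $\rho:=-u_nu_{n-1}^{-1}$. Then $Q:=x^{-1}(P_n+\rho P_{n-1})$ is a monic polynomial of degree $n-1$, and orthogonality gives
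\begin{gather*}
 sh_{n-1}=s\ip Q{P_{n-1}}=(b_n+\rho a_{n-1})h_{n-1},\\
 \ip{xQ}Q=\rho h_{n-1},\\
 0=s\ip{P_n}Q=a_nh_n+b_nh_{n-1}\rho^*.
\end{gather*}
The first line says that $\rho=r_n$. By the second, $r_nh_{n-1}$ is Hermitian. The third then reads $a_nh_n=-b_nr_nh_{n-1}$, that is, $\beta_n=-c_nr_n$. In particular $\beta_nP_{n-1}(0)=c_nu_n$, which is also true for $n=0$. The recursion \eqref{rec} at $x=0$ now becomes $0=(-r_{n+1}+\alpha_n+c_n)u_n$.
\end{proof}

\begin{Remark}
In \cite{CdI} the unknowns are introduced as $2\pi i s\,p_nh_n^{-1}$ and $s\,p_nq_n$, where
\[
 p_n=\frac1{2\pi i}\ip{x^{-1}P_n}Iu_n^*,\qquad q_n=2\pi i\,h_{n-1}^{-1}u_{n-1}u_n^{-1}.
\]
These agree with \eqref{defab}. The first equals $a_n$ by \eqref{an0}, and then the second equals $-a_n\beta_nr_n^{-1}=b_n$.
\end{Remark}

\section{The Laguerre--Freud equations and some deformation identities}\label{sec3}

Let us write
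\[
 K_n:=h_n(2n+\alpha+1+B^*)h_n^{-1}.
\]

\begin{Proposition}\label{propLF}
For every $n\ge0$,
\begin{gather}
 \alpha_n-a_n-B=K_n,\label{LF1}\\
 b_n-\beta_n=\ell_n+[B,\ell_n].\label{LF2}
\end{gather}
\end{Proposition}

\begin{proof}
Put $\Theta F:=x\partial_xF+FB$. Since $x\partial_xW=(\alpha-x+s/x)W+BW+WB^*$, integrating $\partial_x(xFWG^*)$ over $(0,\infty)$ gives
\begin{equation}\label{parts}
 \ip{\Theta F}G+\ip F{\Theta G}=\ip{(x-s/x-\alpha-1)F}G.
\end{equation}
From the two highest coefficients of $P_n$ we read off
\[
 \Theta P_n=(n+B)P_n-(\ell_n+[B,\ell_n])P_{n-1}+(\text{terms of degree}\le n-2).
\]
Taking $F=P_n$ in \eqref{parts}, with $G=P_n$ and then with $G=P_{n-1}$, we get
\begin{gather*}
 (n+B)h_n+h_n(n+B^*)=(\alpha_n-a_n-\alpha-1)h_n,\\
 -(\ell_n+[B,\ell_n])h_{n-1}=(\beta_n-b_n)h_{n-1}\qquad(n\ge1).
\end{gather*}
These are \eqref{LF1} and \eqref{LF2}. For $n=0$ both sides of \eqref{LF2} vanish.
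\end{proof}

From now on a dot denotes the derivative with respect to $s$.

\begin{Proposition}
For every $n\ge0$,
\begin{equation}\label{flow}
 s\dot h_n=-a_nh_n,\qquad s\dot\ell_n=b_n.
\end{equation}
\end{Proposition}

\begin{proof}
We have $\dot W=-W/x$ and $\dot P_n=\dot\ell_nx^{n-1}+\cdots$. So the derivatives of $\ip{P_n}{P_n}=h_n$ and of $\ip{P_n}{P_{n-1}}=0$ are $\dot h_n=-\ip{x^{-1}P_n}{P_n}$ and $\dot\ell_nh_{n-1}=\ip{x^{-1}P_n}{P_{n-1}}$.
\end{proof}

We can now remove $h_n$ and $\ell_n$ from Proposition~\ref{propLF}, in two ways each.

\begin{Corollary}\label{cor}
For $n\ge1$,
\begin{gather}
 K_n\beta_n=\beta_n(K_{n-1}+2),\label{D1}\\
 (b_n-\beta_n)-(b_{n-1}-\beta_{n-1})+\alpha_{n-1}+[B,\alpha_{n-1}]=0,\label{D2}
\end{gather}
and for $n\ge0$,
\begin{gather}
 s\dot K_n=[K_n,a_n],\label{C1}\\
 s\dot\beta_n=s\dot b_n-b_n-[B,b_n].\label{C2}
\end{gather}
\end{Corollary}

\begin{proof}
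Both sides of \eqref{D1} equal $h_n(2n+\alpha+1+B^*)h_{n-1}^{-1}$. Equation \eqref{D2} is the difference of \eqref{LF2} at $n$ and $n-1$, since $\ell_n-\ell_{n-1}=-\alpha_{n-1}$. For \eqref{C1} and \eqref{C2}, differentiate the definition of $K_n$ and the identity \eqref{LF2}, using \eqref{flow}.
\end{proof}

\section{The non-commutative difference and differential systems}\label{sec4}

It remains to write the four identities of Corollary~\ref{cor} in terms of the $a$'s and $b$'s. In the proofs we omit the index $n$, except on $\alpha_n$, and use the subscripts $\pm$ for $n\pm1$. With this convention \eqref{defcr}, \eqref{fact} and \eqref{LF1} give
\begin{equation}\label{rules}
 b=ac,\qquad s-b=ra_-,\qquad \beta=-cr,\qquad a\beta=-br,\qquad K=r_+-c-a-B.
\end{equation}

We treat the discrete system first. Following \cite{CdI}, define for $n\ge0$
\begin{gather*}
 \CC_n:=sa_n^{-1}-a_n-a_nBa_n^{-1}-a_nb_{n+1}a_n^{-2}-b_na_n^{-1},\\
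 \DD_n:=(s-b_n)\big(B+b_na_{n-1}^{-1}\big)+\big(I+a_n+a_nBa_n^{-1}+a_nb_{n+1}a_n^{-2}\big)b_n.
\end{gather*}
The term $b_0a_{-1}^{-1}$ is read as zero, so that $\DD_0=sB$.

\begin{Theorem}[{\cite[Theorem~4.3]{CdI}}]\label{discreteThm}
For every $n\ge1$ and $s>0$,
\begin{gather}
 \CC_nb_n(s-b_n)-b_n(s-b_n)a_{n-1}^{-2}\CC_{n-1}a_{n-1}^2=2b_n(s-b_n),\label{disc1}\\
 \DD_n(s-b_n)-(s-b_n)a_{n-1}^{-1}\DD_{n-1}a_{n-1}=s(b_n-s).\label{disc2}
\end{gather}
\end{Theorem}

\begin{proof}
By \eqref{rules} we have $\CC=a(r_+-c-a-B)a^{-1}=aKa^{-1}$ and $b(s-b)=-a\beta a_-$. So the left-hand side of \eqref{disc1} is $-a(K\beta-\beta K_-)a_-$. By \eqref{D1} this equals $-2a\beta a_-=2b(s-b)$.

For \eqref{disc2}, insert $(s-b)ba_-^{-1}=-a\beta$, $b=ac$ and $b_+a^{-1}=sa^{-1}-r_+$ in the definition of $\DD$, and then use $r_+=K+a+B+c$. This gives the two expressions
\begin{align}
 \DD&=s(B+c)+a\big(c+[B,c]+b-\beta-r_+c\big)\label{Dform1}\\
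 &=(s-b)(B+c)+b-a\beta-aKc,\label{Dform2}
\end{align}
which hold for $n=0$ as well. Multiply \eqref{Dform2} on the right by $r$. By \eqref{rules} and \eqref{D1},
\[
 -a\beta r-aKcr=-a\beta r+a\beta(K_-+2)=br(a_-+B+c_--2).
\]
Since $bra_-=(s-b)b$, we obtain
\[
 (\DD+s)r=br(B+c_-)+(s-b)\big(r+Br+b-\beta\big).
\]
On the other hand, \eqref{Dform1} at $n-1$ and $ra_-=s-b$ give
\[
 r\DD_-=sr(B+c_-)+(s-b)\big(c_-+[B,c_-]+b_--\beta_--rc_-\big).
\]
Subtracting, and recalling that $r-c_-=\alpha_{n-1}$, we find
\begin{equation}\label{Dshift}
 (\DD+s)r-r\DD_-=(s-b)\big(\alpha_{n-1}+[B,\alpha_{n-1}]+(b-\beta)-(b_--\beta_-)\big)=0
\end{equation}
by \eqref{D2}. Multiplication on the right by $a_-$ gives \eqref{disc2}.
\end{proof}

We turn to the continuous system.

\begin{Theorem}[{\cite[Theorem~4.5]{CdI}}]\label{continuousThm}
For every $n\ge0$, the functions $a=a_n(s)$ and $b=b_n(s)$ satisfy, for $s>0$,
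\begin{align}
 \ddot a={}&\dot aa^{-1}\dot a+\dot aa^{-1}-\frac1{s^2}\big([Ba,a]+[a^{-1}b,a^2]\big)
 +\frac1s\Big(\dot b-\dot a+a^{-1}\dot ba+\dot aa\nonumber\\
 &-\big(\dot aa^{-2}+a^{-1}\dot aa^{-1}\big)ba+B\dot a-\dot aa^{-1}Ba+[a^{-1}b,\dot a]-I\Big)\label{cont1}
\end{align}
and
\begin{align}
 \ddot b={}&\big(\dot aa^{-1}+a^{-1}\dot a\big)a^{-1}b+\dot aa^{-1}\dot b-a^{-1}\dot b+\frac1{s^2}a\big(b+[B,b]\big)\nonumber\\
 &-\frac1s\Big(a\dot b+[\dot b,B]+\dot aa^{-1}[B,b]-a^{-1}\big(\dot bb+b\dot b\big)\nonumber\\
 &\qquad\quad+\big(\dot aa^{-2}+a^{-1}\dot aa^{-1}\big)b^2+\dot aa^{-1}b+a^{-1}b\Big).\label{cont2}
\end{align}
\end{Theorem}

\begin{proof}
Both equations involve the combination
\begin{equation}\label{defg}
 g:=\dot c-\dot aa^{-1}c=a^{-1}\dot b-\big(\dot aa^{-2}+a^{-1}\dot aa^{-1}\big)b.
\end{equation}

For \eqref{cont1} we compute $s\dot\alpha_n$ in two ways. By \eqref{LF1} and \eqref{C1} it equals $s\dot a+[K,a]$. By \eqref{rec}, \eqref{flow} and \eqref{rules} it equals $b-b_+=b-s+(K+a+B+c)a$. Therefore
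\begin{equation}\label{defX}
 X:=aK=s\dot a+s-b-(a+B+c)a.
\end{equation}
In terms of $X$, the identity \eqref{C1} reads $\dot X=\dot aa^{-1}X+s^{-1}[X,a]$. By \eqref{defX} and $b=ac$, its three terms are
\begin{align*}
 \dot X&=s\ddot a+\dot a+I-\dot b-(\dot a+\dot c)a-(a+B+c)\dot a,\\
 \dot aa^{-1}X&=s\dot aa^{-1}(\dot a+I)-\dot ac-\dot aa-\dot aa^{-1}(B+c)a,\\
 s^{-1}[X,a]&=[\dot a,a]-s^{-1}\big([Ba,a]+[c,a^2]\big).
\end{align*}
Solving for $s\ddot a$ gives
\begin{align*}
 s\ddot a={}&s\dot aa^{-1}(\dot a+I)-s^{-1}\big([Ba,a]+[c,a^2]\big)\\
 &+\dot b-\dot a+\dot aa+ga+B\dot a-\dot aa^{-1}Ba+[c,\dot a]-I,
\end{align*}
which is \eqref{cont1}, by \eqref{defg}.

Equation \eqref{cont2} is trivial for $n=0$. For $n\ge1$ we compute $s\dot\beta$ in two ways. By \eqref{C2} it equals $Y:=s\dot b-b-[B,b]$. By \eqref{rec}, \eqref{flow} and \eqref{rules} it equals $-a\beta+\beta a_-=-a\beta-c(s-b)$. Therefore
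\begin{equation}\label{defZ}
 Z:=-a\beta=Y+c(s-b).
\end{equation}
In terms of $Z$, the identity \eqref{C2} reads $\dot Z-\dot aa^{-1}Z=-s^{-1}aY$. By \eqref{defZ} this is
\[
 s\ddot b-[B,\dot b]-\dot aa^{-1}Y+g(s-b)+c(I-\dot b)=-s^{-1}aY.
\]
Inserting the definition of $Y$ gives
\begin{align*}
 s\ddot b={}&s\big(\dot aa^{-1}\dot b-g\big)+s^{-1}a\big(b+[B,b]\big)\\
 &-\big(a\dot b+[\dot b,B]+\dot aa^{-1}(b+[B,b])-gb-c\dot b+c\big),
\end{align*}
which is \eqref{cont2}, again by \eqref{defg}.
\end{proof}

\begin{Remark}\label{misprints}
Apart from notation, the formulas above differ in two places from those printed in the arXiv version of \cite{CdI}. In the definition of $\DD_n$ given there, the $-1$ in $a_nBa_n^{-1}$ is not set as an exponent. In the equation for $\ddot a$, the factor $\dot aa^{-2}+a^{-1}\dot aa^{-1}$ appears as $\dot aa^{-2}+a^{-1}\dot a$, although the elimination described there leads to \eqref{cont1}.

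To see that this second correction is necessary, take $N=1$, $\alpha=\frac12$, $B=-\frac12$ and $t=\sqrt s$. The first three moments of $W$ are $\sqrt\pi\,{\rm e}^{-2t}$ times $1$, $t+\frac12$ and $t^2+\frac32t+\frac34$. Hence $\ell_1=-t-\frac12$ and $h_1=\frac12\sqrt\pi\,(t+1){\rm e}^{-2t}$, and \eqref{flow} gives
\[
 a_1=\frac{t(2t+1)}{2(t+1)},\qquad b_1=-\frac t2.
\]
At $s=1$ we have $(a_1,\dot a_1,b_1,\dot b_1)=\big(\frac34,\frac7{16},-\frac12,-\frac14\big)$. Both sides of \eqref{cont1} equal $-\frac3{16}$, whereas the uncorrected right-hand side equals $-\frac{25}{96}$.
\end{Remark}

\section{Additional relations and the first-order systems}\label{sec5}

The proof in \cite{CdI} uses two more unknowns,
\[
 B_n:=h_n^{-1}Bh_n,\qquad \hat B_n:=u_nBu_n^{-1}.
\]
The first is related to our notation by $K_n=2n+\alpha+1+B_n^*$. The second played no role above, and the relations involving it can now be deduced afterwards.

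\begin{Proposition}\label{prophat}
For every $n\ge0$,
\begin{equation}\label{hat}
 \DD_n=s\big(\hat B_n-n\big),\qquad s\,\partial_s\hat B_n=\big[B+c_n,\hat B_n\big].
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{Dshift} and $r_n=-u_nu_{n-1}^{-1}$, the matrix $u_n^{-1}(\DD_n+ns)u_n$ does not depend on $n$. For $n=0$ it equals $sB$, which proves the first identity.

Let $G$ be a polynomial of degree less than $n$, independent of $s$. Differentiating $\ip{P_n}G=0$ gives $\ip{\dot P_n}G=\ip{x^{-1}P_n}G$. Together with \eqref{parts}, this shows that $\ip{s\dot P_n+\Theta P_n}G=\ip{\beta_nP_{n-1}}G$. Taking the coefficient of $x^n$ into account, we conclude that
\[
 s\dot P_n+\Theta P_n=(n+B)P_n+\beta_nP_{n-1}.
\]
At $x=0$ this is $s\dot u_nu_n^{-1}=n+B+c_n-\hat B_n$, and the second identity follows.
\end{proof}

By \eqref{Dform2}, the first identity in \eqref{hat} can be written as
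\begin{equation}\label{monodromy}
 a_n\beta_n=s\big(n+B+c_n-\hat B_n\big)-b_n(2n+\alpha+B+c_n)-a_nB_n^*c_n,
\end{equation}
which is the formal monodromy identity \cite[Proposition~3.4]{CdI}.

The first-order systems for $a_n$, $b_n$, $B_n$, $\hat B_n$ follow as well. In view of $a_n\beta_na_{n-1}=b_n^2-sb_n$, the four difference equations of \cite[Proposition~4.2]{CdI} are, in order and up to invertible factors, the identity $\CC_{n-1}=a_{n-1}K_{n-1}a_{n-1}^{-1}$, equation \eqref{monodromy}, equation \eqref{D1}, and the identity $\hat B_nr_n=r_n\hat B_{n-1}$ given by Proposition~\ref{propfact}. The four differential equations of \cite[Proposition~4.4]{CdI} are \eqref{defX}, the combination of \eqref{defZ} with \eqref{monodromy}, the adjoint of \eqref{C1}, and the second identity in \eqref{hat}.

\end{document}
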